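\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\cl}{cl}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Pmo}{\mathcal{P}_{\textnormal{mo}}}

\title{\Large\bfseries A Short Proof of Distributional Core-Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greinecker and Podczeck have defined the core of an economy that is given only by a distribution of characteristics, and have proved that it consists exactly of the Walrasian reallocations. This note gives a shorter proof under the same assumptions.

The measures that improve on a reallocation form a convex set by their very definition, so prices come from separating the origin from their net trades. One needs neither Lyapunov's theorem nor the construction of a blocking coalition from a convex combination of individual trades. A separate elementary argument carries the result over to atomless economies without Young measures.
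\end{abstract}

\section{Introduction}

Since \citet*{hhk}, Walrasian equilibria of a large economy have been studied as distributions, with no reference to a set of traders. \citet{gp} recently did the same for the core. Their main result, Theorem 7 of their paper, is that core reallocations and Walrasian reallocations coincide whenever the aggregate endowment is strictly positive and preferences are irreflexive, continuous, and strictly monotone. We prove this result, Theorem \ref{equiv} below, in a simpler way.

The central step in a proof of core-equivalence is to pass from the absence of blocking coalitions to a convex set that can be separated from the origin. The proofs we know do this either by a convexity theorem, that of Lyapunov or of Shapley and Folkman, or by taking a convex hull and showing how to turn its points back into coalitions. Greinecker and Podczeck take the second way.

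Our point is that their framework allows one to omit this step. A coalition together with its proposal is a measure on pairs of a type and a bundle, and the conditions for such a measure to be an improvement are preserved under averaging. The net trades of improvements therefore form a convex set, and the definition of the core says literally that this set omits the origin. Take a separating price system. The types that prefer a given bundle and can buy it with money to spare form an open null set, so none of them is in the support of the reallocation. Only the familiar passage from a quasi-equilibrium to an equilibrium is then left. Beyond basic measure theory, the proof uses just the separation theorem in $\mathbb{R}^l$.

Greinecker and Podczeck derive the equivalence theorem of \citet{h82} for atomless economies from their result. For this they show, in their Theorem 5, that a blocking measure gives rise to a blocking set of traders, using disintegration and the Lyapunov theorem for Young measures of \citet{balder}. In Theorem \ref{individual} we obtain this too by elementary means. It plays no part in the proof of Theorem \ref{equiv}.
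\medskip

\noindent Section \ref{convexity} compares our argument with earlier ones and records what it owes to them. Sections \ref{environment} and \ref{core} contain the definitions, Section \ref{equivalence} the results, and Section \ref{proofs} the proofs.

\section{Coalitions and Convexity}\label{convexity}

Three lines of earlier work are close to ours. They differ in how they obtain convexity.
\begin{enumerate}
\item \citet{aumann}, building on \citet{ds}, takes the convex hull of individually preferred net trades. He uses rational net trades to discard a null set of traders, and he assembles a blocking coalition from a convex combination. The proof of \citet{gp} is of this kind. They show that the convex hull of the rational net trades preferred by a positive mass of types misses the open negative orthant. Given a strictly negative convex combination, they find one group of types for each of its terms and, by monotonicity, a further group to absorb the surplus. These groups are then reweighted, scaled down, and combined into a blocking measure. After separation, an approximation leads from rational net trades to arbitrary ones.

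\item \citet{vind} and \citet{h74} separate the aggregate preferred net trades of coalitions. No coalition has to be assembled, but convexity now rests on Lyapunov's theorem. To return from aggregates to individual traders, Hildenbrand interchanges optimization with the integral of a correspondence, which rests on measurable selection. In the argument of \citet{anderson} for finite economies, the Shapley--Folkman theorem takes the place of Lyapunov's theorem.

\item \citet{aubin} obtains convexity by admitting fuzzy coalitions. A trader still receives a single bundle, so averaging two proposals means averaging bundles, and preferences have to be convex. \citet{husseinov} enlarges the class of coalitions further to cover finite economies with nonconvex preferences.
\end{enumerate}

The idea of separating aggregate net trades comes from the second line, and the idea that a larger class of coalitions supplies convexity comes from the third. For the coalitions of Greinecker and Podczeck, the two combine at no cost. Averaging two measures changes how many traders receive each bundle but creates no new bundles, so no property of preferences is involved. To return to individual types, we test the prices on one bundle at a time. This is a version of Aumann's removal of a null set, with the support of the reallocation in place of his rational net trades. The concluding cheaper-point argument is standard.

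\section{Economic Environment}\label{environment}

The model is that of \citet{gp}. There are $l\geq 1$ commodities. Endowments lie in $E=\mathbb{R}^l_+$ and consumption bundles in $X=\mathbb{R}^l_+$. The unit vectors are $u_1,\ldots,u_l$. We write $y>x$ if $y\geq x$ and $y\neq x$, and $y\gg x$ if the inequality is strict in every coordinate. Measures on topological spaces are Borel measures.

Let $\mathcal{P}$ consist of the irreflexive relations on $X$ whose graph is open in $X\times X$. It carries the usual compact metrizable topology, the coarsest one for which $\{(\succ,y,x)\mid y\succ x\}$ is open in $\mathcal{P}\times X\times X$; see \citet[1.2]{h74}. We refer to the openness of this set as \emph{continuity}. The Borel set $\Pmo\subseteq\mathcal{P}$ consists of the \emph{strictly monotone} relations, for which $y\succ x$ whenever $y>x$. Preferences need not be transitive or convex.

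A \emph{distributional economy} is a probability measure $\mu$ on $\mathcal{P}\times E$ under which the endowment is integrable. Let $\Omega=\mathcal{P}\times E\times X$. We call a point $(\succ,e,x)$ of $\Omega$ a \emph{type} and use the same letters for the coordinate functions. A \emph{reallocation} for $\mu$ is a probability measure $\tau$ on $\Omega$ that has $\mathcal{P}\times E$-marginal $\mu$ and satisfies
\[\int x\dd\tau=\int e\dd\tau.\]
The \emph{support} of $\tau$ is the complement of the union of all open $\tau$-null sets. It has measure one because $\Omega$ has a countable base.

A reallocation $\tau$ is \emph{Walrasian} if there is some $p\in\mathbb{R}^l$ such that $\tau$-almost every type satisfies $p\cdot x\leq p\cdot e$ and has $p\cdot y>p\cdot e$ for all $y\in X$ with $y\succ x$.\footnote{These types form a Borel set. The set $\{(\succ,e,x,y)\mid y\succ x,\ p\cdot y\leq p\cdot e\}$ is the intersection of an open and a closed subset of a $\sigma$-compact metrizable space. Hence it is $\sigma$-compact, and so is its projection to $\Omega$.}

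\section{The Core}\label{core}

Write $(\succ,e,x,y)$ for a point of $\Omega\times X$, and think of $y$ as a bundle offered to the type $(\succ,e,x)$. An \emph{improvement} on a reallocation $\tau$ is a nonzero measure $\rho$ on $\Omega\times X$ such that
\begin{enumerate}
\item[(i)] $\rho(A\times X)\leq\tau(A)$ for every Borel set $A\subseteq\Omega$,
\item[(ii)] $y\succ x$ holds $\rho$-almost everywhere, and
\item[(iii)] $y$ is $\rho$-integrable.
\end{enumerate}
By (i), $e$ is $\rho$-integrable too. The \emph{net trade} of $\rho$ is
\[z(\rho)=\int(y-e)\dd\rho\in\mathbb{R}^l.\]
An improvement \emph{blocks} $\tau$ if its net trade is zero, and $\tau$ is a \emph{core reallocation} if no improvement blocks it. This is the core of Greinecker and Podczeck.\footnote{They leave it implicit that a blocking measure is nonzero; otherwise the zero measure would block every reallocation. They need not state (iii), since it follows from (i) and $\int y\dd\rho=\int e\dd\rho$.}

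A convex combination of nonzero measures is nonzero, and it inherits each of (i), (ii), and (iii). So the improvements on $\tau$ form a convex set, on which $z$ is affine.

\section{Core-Equivalence}\label{equivalence}

\begin{theorem}\label{equiv}
Let $\mu$ be a distributional economy with $\mu(\Pmo\times E)=1$ and $\int e\dd\mu\gg0$. Then the core reallocations for $\mu$ are exactly the Walrasian reallocations.
\end{theorem}

To connect this with the classical theorem, consider an \emph{individualistic economy}: a probability space $(T,\Sigma,\nu)$ of traders with a measurable function $t\mapsto(\succ_t,\eta(t))\in\mathcal{P}\times E$ such that $\eta$ is integrable. An \emph{allocation} is a measurable function $f:T\to X$ with $\int f\dd\nu=\int\eta\dd\nu$. A set $C\in\Sigma$ with $\nu(C)>0$ \emph{blocks} $f$ if there is an allocation $f'$ with $f'(t)\succ_t f(t)$ for almost all $t\in C$ and $\int_C f'\dd\nu=\int_C\eta\dd\nu$. Let $\tau_f$ be the distribution of $t\mapsto(\succ_t,\eta(t),f(t))$. It is a reallocation for the distribution of the economy.

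The next result contains Theorem 5 of \citet{gp}. It assumes neither monotonicity nor a strictly positive aggregate endowment.\footnote{\citet{ks} prove a counterpart for fuzzy coalitions, Banach commodity spaces, and saturated spaces of traders by means of a Lyapunov theorem.}

\begin{theorem}\label{individual}
Let $f$ be an allocation for an individualistic economy with $\nu$ atomless. Then some set of traders blocks $f$ if and only if some improvement blocks $\tau_f$.
\end{theorem}

Here a set of traders really has to be built, and we build it as \citet{aumann} does. What we add is a separation argument in the space of those commodities that the blocking measure uses. It makes the trades balance exactly, with no need to dispose of a surplus.

To say that $f$ is Walrasian is to say that, at some price system, the type of almost every trader satisfies the two conditions at the end of Section \ref{environment}. This is the same as $\tau_f$ being Walrasian. The two theorems thus give the result of \citet{h82}: in an atomless economy with strictly monotone preferences and $\int\eta\dd\nu\gg0$, the unblocked allocations are the Walrasian ones.

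\section{Proofs}\label{proofs}

We use the separation theorem in the following form: if $K$ is a convex subset of a Euclidean space $L\neq\{0\}$ and $0\notin K$, there is a nonzero $p\in L$ with $p\cdot v\geq0$ for all $v\in K$. The set $K$ need not be open or closed; see \citet[Theorem 11.3]{rockafellar}.

\begin{proof}[Proof of Theorem \ref{equiv}]
If $\tau$ is Walrasian at $p$, then $p\cdot z(\rho)>0$ for every improvement $\rho$ by (i) and (ii), so $\tau$ is a core reallocation.

Conversely, let $\tau$ be a core reallocation. The net trades of improvements form a convex set that omits $0$, so there is some $p\neq0$ with $p\cdot z(\rho)\geq0$ for every improvement $\rho$. For each $y\in X$, the open set
\[U_y=\{(\succ,e,x)\mid y\succ x\text{ and }p\cdot y<p\cdot e\}\]
is $\tau$-null, since otherwise the product of $\tau(\,\cdot\,\cap U_y)$ with the point mass at $y$ would be an improvement $\rho$ with $p\cdot z(\rho)<0$. Hence, for every type in the support of $\tau$ and every $y\in X$,
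\begin{equation}\label{quasi}
y\succ x\quad\text{implies}\quad p\cdot y\geq p\cdot e.
\end{equation}
By monotonicity we may let $y$ decrease to $x$ in \eqref{quasi}, so $p\cdot x\geq p\cdot e$ almost everywhere. As $\int x\dd\tau=\int e\dd\tau$, equality holds almost everywhere. So the set $S$ of types in the support that have strictly monotone preferences and satisfy $p\cdot x=p\cdot e$ has measure one.

Choose $j$ with $p_j\neq0$. Since $\int x\dd\tau\gg0$, some type in $S$ has $x_j>0$. For this type and each $i$, monotonicity and continuity give $x+u_i-\epsilon p_ju_j\succ x$ for small $\epsilon>0$, so $p_i\geq\epsilon p_j^2>0$ by \eqref{quasi}. Thus $p\gg0$.

Finally, suppose a type in $S$ has $y\succ x$ and $p\cdot y\leq p\cdot e$ for some $y$. Then $p\cdot e>0$, for otherwise $y=x=0$, contrary to irreflexivity. For $\theta<1$ close to $1$ we therefore have $\theta y\succ x$ and $p\cdot\theta y<p\cdot e$, contrary to \eqref{quasi}. So $\tau$ is Walrasian at $p$.
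\end{proof}

The remaining proof also uses the theorem of \citet{sierpinski}: in an atomless finite measure space, a measurable set of measure $a$ has a measurable subset of measure $b$ for each $b\in[0,a]$.

\begin{proof}[Proof of Theorem \ref{individual}]
If $C$ blocks $f$ with the allocation $f'$, the image of $\nu(\,\cdot\,\cap C)$ under $t\mapsto(\succ_t,\eta(t),f(t),f'(t))$ blocks $\tau_f$.

Conversely, let $\rho$ block $\tau_f$. Let $L$ be the span of those $u_j$ for which $\int y_j\dd\rho>0$. Since $e$ and $y$ are nonnegative and have the same $\rho$-integral, both lie in $L$ almost everywhere under $\rho$. For $v\in L\cap\mathbb{Q}^l$, define the Borel set
\[A_v=\{(\succ,e,x)\mid e+v\in X\text{ and }e+v\succ x\},\]
and let $N$ be the set of those $v$ with $\tau_f(A_v)>0$. By (i), the type of $\rho$-almost every point lies in none of the countably many sets $A_v$ with $v\notin N$. It follows that, $\rho$-almost everywhere,
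\begin{equation}\label{closure}
w-e\in\cl N\quad\text{for all }w\in L\cap X\text{ with }w\succ x.
\end{equation}
Indeed, $w-e$ is a limit of vectors $v\geq w-e$ in $L\cap\mathbb{Q}^l$, and by continuity the type eventually lies in $A_v$, which forces $v\in N$. Taking $w=y$ shows that $N\neq\emptyset$.

Suppose $0$ is not in the convex hull $\con N$. Then $L\neq\{0\}$, and some nonzero $p\in L$ is nonnegative on $\cl N$. By \eqref{closure}, $p\cdot(y-e)\geq0$ holds $\rho$-almost everywhere. Choose $j$ with $p_j\neq0$. Where $y_j>0$, we can take $w=y-\epsilon p_ju_j$ in \eqref{closure} for small $\epsilon>0$, and the inequality is strict. By the definition of $L$, this happens on a set of positive $\rho$-measure. So $p\cdot z(\rho)>0$, although $\rho$ blocks.

Hence $\sum_{k=1}^m\lambda_kv_k=0$ for some $v_1,\ldots,v_m\in N$ and positive weights $\lambda_k$ with sum one. Let $T_k$ be the set of traders whose type lies in $A_{v_k}$, and let $\delta=\min_k\nu(T_k)>0$. Choose successively measurable sets
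\[C_k\subseteq T_k\setminus(C_1\cup\dots\cup C_{k-1})\quad\text{with}\quad\nu(C_k)=\delta\lambda_k.\]
This is possible because the set from which $C_k$ is taken has measure at least $\delta-\delta\sum_{i<k}\lambda_i\geq\delta\lambda_k$. Let $C=\bigcup_kC_k$ and $f'=\eta+\sum_kv_k1_{C_k}$. Then $f'$ takes values in $X$, equals $\eta$ outside $C$, and satisfies $f'(t)\succ_tf(t)$ on $C$. Moreover, $\nu(C)=\delta>0$ and
\[\int_C(f'-\eta)\dd\nu=\delta\sum_{k=1}^m\lambda_kv_k=0.\]
So $f'$ is an allocation and $C$ blocks $f$.
\end{proof}

\end{document}
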